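\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\epsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Har}{\mathrm{Har}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde{O}}

\title{A Short Proof of Near-optimal Hypergraph Sparsification\\
in Insertion-only and Bounded-deletion Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the space complexity of hypergraph cut sparsification in streams. For a hypergraph with $n$ vertices and arity at most $r$, Khanna, Putterman, and Sudan [ICALP 2025] showed that $\Ot(nr/\eps^2)$ bits suffice to build a $(1\pm\eps)$ cut-sparsifier from a stream of insertions, and that allowing $k$ deletions costs a further factor of $\log k$. Their algorithms compress a linear sketch for recovering low-strength hyperedges, which is itself a substantial piece of earlier work.

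We give short, self-contained proofs of both theorems. In insertion-only streams no sketch is needed. The sparsifier obtained by repeated halving can be maintained \emph{exactly}, and a telescoping sum bounds its size at all times. The only outside tool is a tail bound for sums of random signs. With $k$ deletions, only the first $O(\log(nk))$ rounds of halving are likely to see any deletion. We handle those rounds with ordinary graph sketches, after replacing each hyperedge by a star.
\end{abstract}

\section{Introduction}

In this work, we give an elementary treatment of \emph{hypergraph cut sparsification} in the streaming model.

A $(1\pm\eps)$ cut-sparsifier of a hypergraph $H$ is a reweighted sub-hypergraph in which every cut has the same weight as in $H$, up to a factor of $1\pm\eps$. Chen, Khanna, and Nagda \cite{CKN20} proved that $\Ot(n/\eps^2)$ hyperedges always suffice, which amounts to $\Ot(nr/\eps^2)$ bits when hyperedges have at most $r$ vertices.\footnote{As in \cite{KPS24,KPS25}, $\Ot(\cdot)$ hides factors polylogarithmic in $n/\eps$. It does not hide $\log m$ or $\log k$.} When the $m$ hyperedges arrive in a stream, the standard techniques lose factors of $\log m$, a quantity that can be linear in $n$.

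Khanna, Putterman, and Sudan \cite{KPS25} removed this loss for insertion-only streams, and reduced it to $\log k$ for streams with at most $k$ deletions. Their proof builds on their linear sketch for dynamic streams \cite{KPS24}, which in turn builds on Quanrud's theory of hyperedge strength \cite{Qua24}. This suggests two questions:
\begin{enumerate}
\item Is there a direct insertion-only algorithm whose entire analysis, including that of the underlying static sparsifier, is short?
\item Can deletions then be handled with only the tools used for ordinary graphs?
\end{enumerate}

\subsection{Our Contributions}

We answer the first question by reproving the main theorem of \cite{KPS25} in the following form.

\begin{theorem}\label{thm:insertion}
There is a one-pass algorithm that, given an insertion-only stream defining an $n$-vertex hypergraph of arity at most $r$, outputs a $(1\pm\eps)$ cut-sparsifier with probability $1-1/\poly(n)$. On every run it uses $O(nr\log^4(n)/\eps^2)$ bits of space.
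\end{theorem}

We answer the second by showing that the same sparsifier can be computed in the presence of deletions.

\begin{theorem}\label{thm:deletion}
For every $k\ge1$, the same output guarantee can be achieved on streams with at most $k$ deletions using $\Ot(nr\log(2k)/\eps^2)$ bits of space.
\end{theorem}

Both bounds include all stored random bits. Neither proof invokes a sparsification theorem or any result of \cite{KPS24,KPS25,Qua24}. We do not revisit the lower bound of \cite{KPS25}.

\paragraph{Related Work:} Cohen-Addad, Woodruff, Xie, and Zhou \cite{CWXZ26} found a second route to the insertion-only bound, and it also gives spectral sparsifiers, which ours does not. They shorten the stream by online importance sampling and pass the result to merge-and-reduce. (See also Kenneth-Mordoch and Sapir \cite{KS26} on online importance sampling.) This route needs an accuracy analysis of the online sampler, a bound on the sum of its sampling probabilities, and a static sparsification theorem for the reduce step. In \cite{CWXZ26} the accuracy rests on the chaining bounds of \cite{JLS23,Lee23}. Our algorithm has a single stage, and we analyze it from first principles.

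\subsection{Technical Overview}

\subsubsection{Sparsifying by Repeated Halving}

We use the same static scheme as \cite{KPS24,KPS25}, which descends from \cite{BK96,AGM12b,GMT15}. One sets aside the weak hyperedges, keeps each of the others with probability $1/2$ at twice the weight, and repeats. For us, a hyperedge is weak if it crosses the partition that minimizes
\[
(\text{number of crossing hyperedges})-K\cdot(\text{number of parts}),
\]
where $K\approx\log^3(n)/\eps^2$. This is Quanrud's strength \cite{Qua24} at a single threshold, written with the objective of Cunningham \cite{Cun85} and Narayanan \cite{Nar91}. One halving is accurate by Karger's contraction argument \cite{Kar93}, as adapted in \cite{Qua24}. That few halvings contribute to the error of any one cut was discovered in \cite{KPS24}; here it follows from a geometric series.

\subsubsection{The Work of \cite{KPS25}}

The algorithm of \cite{KPS25} keeps the sketch of \cite{KPS24} for each vertex at each level of sampling. It detects sets of very high strength by tracking connectivity in much sparser samples, adds up the sketches inside those sets, and shows that most of the remaining sketches are empty. We borrow two of its observations: strong sets stay strong under insertions, and the strong sets of different levels are nested. Nested partitions of subsampled graphs also underlie the refinement sampling of Goel, Kapralov, and Khanna \cite{GKK10}.

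\subsubsection{Storing the Sparsifier Itself}

Our point of departure is to contract at \emph{exactly} the threshold that defines the sparsifier. If $P_i$ is the minimizing partition at level $i$, then at most $K(|P_i|-|P_{i-1}|)$ hyperedges are set aside at that level. The total is below $Kn$ however many levels there are, so we can simply store them. Moreover, these hyperedges are all that is needed to update the partitions after an insertion. There is then no strength to estimate and no hyperedge to recover.

\subsubsection{Generalizing to Bounded Deletions}

With high probability, none of the $k$ deleted hyperedges survives $\log k+O(\log n)$ halvings, so all later levels see an insertion-only stream. (Cheung et al.\ \cite{CHHLT26} use a related observation for spanning forests.) We sketch the earlier levels, and decode each with the help of a sparser one, as in \cite{KPS24,KPS25}. The sketch is the graph sketch of Ahn, Guha, and McGregor \cite{AGM12a}, applied after replacing hyperedges by stars. Sampling the edges of a star separately plays the role of the random fingerprinting of \cite{KPS24}, and we analyze it with one potential function.

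\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves the facts about partitions that we use. Section~\ref{sec:insertion} proves Theorem~\ref{thm:insertion}. Section~\ref{sec:deletion} is needed only for Theorem~\ref{thm:deletion}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

The vertex set is $V=[n]$, with $2\le r\le n$, and $\eps\in(0,1)$. A hyperedge is a nonempty set of at most $r$ vertices, so there are at most $n^r$ of them. We identify a hypergraph with its set of hyperedges. As in \cite{KPS25}, the stream is fixed in advance, and each update inserts an absent hyperedge or deletes a present one.

\begin{definition}
For $S\subseteq V$, let $\cut_G(S)$ be the set of hyperedges of $G$ that meet both $S$ and $V\setminus S$. A weighted sub-hypergraph $\hat H$ of $H$ is a \emph{$(1\pm\eps)$ cut-sparsifier} if, for every $S$, the weight of $\cut_{\hat H}(S)$ lies in $(1\pm\eps)|\cut_H(S)|$.
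\end{definition}

A hyperedge \emph{crosses} a partition $Q$ of $V$ if no part contains it. We write $\partial_GQ$ for the set of hyperedges of $G$ crossing $Q$, and $|Q|$ for the number of parts. If every part of $R$ lies in a part of $Q$, then $R$ \emph{refines} $Q$ and $Q$ is a \emph{coarsening} of $R$.

Logarithms are in base two. We fix a constant $c\ge1$, aim for failure probability $O(n^{-c})$, and set
\[
L=\lceil(3r+c)\log n\rceil,\qquad b=\lceil(c+4)\log n\rceil,\qquad
\delta=\frac{\eps}{22\log n},\qquad K=\left\lceil\frac{4b}{\delta^2}\right\rceil .
\]
Thus $L=O(n^2)$ and $K=O(\log^3(n)/\eps^2)$.

\begin{definition}
The \emph{cost} of a partition $Q$ in $G$ is $|\partial_GQ|-K|Q|$. Among the coarsenings of a partition $R$, let $\Pi(G,R)$ be one of minimum cost and, subject to that, with the fewest parts. When $R$ consists of singletons, we write $\Pi(G)$.
\end{definition}

\subsection{Useful Notions from Prior Work}

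The statements in this subsection are known in substance, and we prove them in the forms that we need. The first is the monotonicity of optimal partitions (cf.\ \cite{Cun85,Nar91}).

\begin{claim}\label{clm:monotone}
The partition $\Pi(G,R)$ is unique, and the following hold.
\begin{enumerate}
\item[(a)] If $G\subseteq G'$, then $\Pi(G,R)$ refines $\Pi(G',R)$.
\item[(b)] If $R$ refines $\Pi(G)$ and $\partial_GR\subseteq B\subseteq G$, then $\Pi(B,R)=\Pi(G)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $P$ and $P'$ be any valid choices of $\Pi(G,R)$ and $\Pi(G',R)$. Suppose that a part $U$ of $P$ meets $q\ge2$ parts of $P'$. Splitting $U$ along these parts gives another coarsening of $R$, which is no cheaper than $P$ in $G$. So at least $K(q-1)$ hyperedges of $G$ lie inside $U$ and cross $P'$. But then merging those $q$ parts of $P'$ does not increase its cost in $G'$, and it leaves fewer parts, a contradiction. This proves (a), and the case $G=G'$ gives uniqueness.

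For (b), every coarsening of $R$ has the same cost in $B$ as in $G$, and $\Pi(G)$ is one of them.
\end{proof}

Next, once the crossing hyperedges are removed, there are few small cuts (cf.\ \cite{Kar93,Qua24}).

\begin{claim}\label{clm:count}
Let $P=\Pi(G)$ and $A=G\setminus\partial_GP$. Every nonempty set of the form $\cut_A(S)$ has size at least $K$. For each integer $1\le t\le n$, at most $(2n)^t$ distinct sets of this form have size at most $tK$.
\end{claim}

\begin{proof}
No refinement $Q$ of $P$ is cheaper than $P$, which says that
\begin{equation}\label{eq:dense}
|\partial_AQ|\ge K(|Q|-|P|).
\end{equation}
Splitting the parts of $P$ along $S$ gives the first assertion.

For the second, let $\mathcal C(Q)$ be the family of sets $\cut_A(S)$ of size at most $tK$, where $S$ ranges over unions of parts of $Q$. Let $N(d)$ be the maximum of $|\mathcal C(Q)|$ over refinements $Q$ of $P$ with $|Q|\le|P|+d$. Complementing $S$ inside a part of $P$ does not change $\cut_A(S)$, so $N(t)\le2^t$.

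Now suppose $|Q|=|P|+d$ with $d>t$. By \eqref{eq:dense}, each member of $\mathcal C(Q)$ contains at most a $t/d$ fraction of $\partial_AQ$. Hence some $e\in\partial_AQ$ is missing from at least a $1-t/d$ fraction of the members. Those members belong to $\mathcal C(Q')$, where $Q'$ is obtained by merging the parts of $Q$ that meet $e$. Since $Q'$ still refines $P$ and has fewer parts, $N(d)\le\frac{d}{d-t}N(d-1)$. Therefore $N(n)\le2^t\binom nt\le(2n)^t$, and this covers the partition into singletons.
\end{proof}

Finally, we record a standard tail bound. The limited independence matters only in Section~\ref{sec:deletion}.

\begin{fact}\label{fact:tail}
If $\lambda$ is a positive integer and $\Sigma$ is a sum of $a\ge1$ uniform signs that are $2\lambda$-wise independent, then $\Pr[|\Sigma|>\sqrt{2\lambda a}]\le2^{-\lambda}$.
\end{fact}

This is Markov's inequality together with $\E[\Sigma^{2\lambda}]\le(2\lambda-1)!!\,a^\lambda\le(\lambda a)^\lambda$.

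\section{Maintaining Sparsifiers in Insertion-Only Streams}\label{sec:insertion}

In this section we prove Theorem~\ref{thm:insertion}. We first describe the sparsifier, and then the algorithm that maintains it.

\subsection{The Sparsifier and the Algorithm}

Toss $L$ fair coins for each hyperedge $e\in H$, and let its \emph{level} $\lev(e)\in\{0,\dots,L\}$ be the length of the initial run of heads. For $0\le i\le L$, put
\[
H_i=\{e\in H:\lev(e)\ge i\},\qquad P_i=\Pi(H_i),\qquad X_i=\partial_{H_i}P_i,
\]
and let $P_{-1}=\{V\}$. By Claim~\ref{clm:monotone}(a), each $P_i$ refines $P_{i-1}$. Let $F_i$ consist of the hyperedges of $H_i$ that cross $P_i$ but not $P_{i-1}$. These sets are disjoint, and the sparsifier is
\[
\hat H=\bigcup_{i=0}^L2^i\cdot F_i ,
\]
meaning that the hyperedges of $F_i$ get weight $2^i$. Since the partitions are nested,
\begin{equation}\label{eq:support}
\bigcup_iF_i=\bigcup_iX_i=\{e\in H: e\text{ crosses }P_{\lev(e)}\}.
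\end{equation}
The algorithm stores just this set and the partitions.

\medskip
\begin{algorithm}[H]
\caption{InsertionOnlySparsify}\label{alg:insertion}
Let $B=\emptyset$, and let each of $P_0,\dots,P_L$ be the partition into singletons.\\
\For{each inserted hyperedge $e$}{
Draw $\lev(e)$, and add $e$ to $B$ along with its level.\\
For each $i$, replace $P_i$ by $\Pi(\{f\in B:\lev(f)\ge i\},\,P_i)$.\\
Discard every $f\in B$ that does not cross $P_{\lev(f)}$.
}
\Return{$B$, giving $f$ weight $2^i$ for the least $i$ such that $f$ crosses $P_i$.}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:insertion}}

The first two claims hold for every outcome of the coins.

\begin{claim}\label{clm:invariant}
After each insertion, the algorithm holds $P_i=\Pi(H_i)$ for all $i$ and $B=\bigcup_iX_i$, where $H$ is the hypergraph seen so far. In particular, it returns $\hat H$.
\end{claim}

\begin{proof}
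This is true of the empty hypergraph. When $e$ arrives, the old $P_i$ refines the new $\Pi(H_i)$ by Claim~\ref{clm:monotone}(a). The hyperedges of the new $H_i$ that cross the old $P_i$ are the old $X_i$ and possibly $e$, and all of these are in $B$. So the update produces $\Pi(H_i)$, by Claim~\ref{clm:monotone}(b). As the partitions only became coarser, $B$ contains each new $X_i$. By \eqref{eq:support}, the discarding step leaves exactly their union.
\end{proof}

\begin{claim}\label{clm:size}
$\hat H$ has fewer than $Kn$ hyperedges.
\end{claim}

\begin{proof}
In $H_i$, the partition $P_{i-1}$ is no cheaper than $P_i$. Hence
\[
|F_i|=|\partial_{H_i}P_i|-|\partial_{H_i}P_{i-1}|\le K(|P_i|-|P_{i-1}|),
\]
and the sum over $i$ telescopes to at most $K(n-1)$.
\end{proof}

It remains to prove accuracy, which no longer involves the stream.

\begin{claim}\label{clm:accuracy}
With probability $1-O(n^{-c})$, $\hat H$ is a $(1\pm\eps)$ cut-sparsifier of $H$.
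\end{claim}

\begin{proof}
Let $A_i=H_i\setminus X_i$. Then $H=F_0\sqcup A_0$ and $A_i\cap H_{i+1}=F_{i+1}\sqcup A_{i+1}$. For a set $S\subseteq V$, write $a_i=|\cut_{A_i}(S)|$ and $f_i=|\cut_{F_i}(S)|$. Put $\delta_i=\delta\min(1,\sqrt{Kn/a_i})$ if $a_i>0$, and $\delta_i=0$ otherwise. We first show that, with probability $1-O(n^{-c})$,
\begin{equation}\label{eq:step}
|2(f_{i+1}+a_{i+1})-a_i|\le\delta_ia_i\qquad\text{for all $S$ and all $0\le i<L$.}
\end{equation}

Fix $i$ and condition on the first $i$ coins of every hyperedge, which determine $A_i$. The quantity inside the absolute value is a sum of random signs, one for each hyperedge of $\cut_{A_i}(S)$. We may assume that this set is nonempty, so that $a_i\ge K$ by Claim~\ref{clm:count}. Call $t=\min(\lceil a_i/K\rceil,n)$ its \emph{type}, and note that $t\le2\min(a_i/K,n)$. By Fact~\ref{fact:tail}, except with probability $2^{-tb}$, the left side of \eqref{eq:step} is at most
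\[
\sqrt{2tba_i}\le a_i\sqrt{(4b/K)\min(1,Kn/a_i)}\le\delta_ia_i .
\]
At most $(2n)^t$ sets have type $t$. This is Claim~\ref{clm:count} when $t<n$, and when $t=n$ there are only $2^n$ choices of $S$. So \eqref{eq:step} fails with probability at most $L\sum_{t\ge1}(2n)^t2^{-tb}\le2Ln^{-c-2}=O(n^{-c})$.

Now assume \eqref{eq:step} and fix $S$. Then $a_{i+1}\le\frac34a_i$ for all $i<L$. In particular $a_L\le(3/4)^Ln^r<1$, so $a_L=0$. Also, at most $1+\log_{4/3}n$ indices have $K\le a_i\le Kn$, and over the indices with $a_i>Kn$ the $\delta_i$ are dominated by a geometric series. Thus
\[
\sum_i\delta_i\le\delta\Big(1+\log_{4/3}n+\sum_{j\ge0}(3/4)^{j/2}\Big)\le\delta(8.5+2.5\log n)\le\eps/2 .
\]
Let $w_i=2^ia_i+\sum_{j\le i}2^jf_j$. Then $w_0=|\cut_H(S)|$, while $w_L$ is the weight of $\cut_{\hat H}(S)$. Multiplying \eqref{eq:step} by $2^i$ gives $|w_{i+1}-w_i|\le\delta_iw_i$. Hence $(1-\eps/2)w_0\le w_L\le\exp(\eps/2)w_0\le(1+\eps)w_0$.
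\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:insertion}]
The output is correct by Claims~\ref{clm:invariant} and~\ref{clm:accuracy}. By Claim~\ref{clm:size}, applied to each prefix of the stream, $B$ never holds more than $Kn$ hyperedges. Each takes $O(r\log n)$ bits, including its level. The $L+1$ partitions take $O(n\log n)$ bits each, and can be updated in the same space by enumerating coarsenings. The total is $O(Knr\log n+Ln\log n)=O(nr\log^4(n)/\eps^2)$.
\end{proof}

\begin{remark}
The theorem concerns only space, but the update can also be done in polynomial time. The changes in cost from merging disjoint groups of parts add up. By optimality of the old $P_i$, merging a group whose union does not contain the new hyperedge strictly increases the cost. So at most one group is merged, and finding it is a maximum-weight closure problem, that is, a minimum cut computation.
\end{remark}

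\section{Maintaining Sparsifiers in Bounded-deletion Streams}\label{sec:deletion}

In this section we prove Theorem~\ref{thm:deletion} by computing the same $\hat H$. The levels that see deletions are handled by the following sketch.

\begin{claim}\label{clm:sketch}
There is a randomized linear sketch of hypergraphs, using $\Ot(nr/\eps^2)$ bits including its seeds and decoding space, with the following guarantee. Fix a hypergraph $G$ and a refinement $R$ of $\Pi(G)$ such that $|\cut_G(S)|\le5Kn$ whenever $S$ is a union of parts of $R$. Given $R$ and the sketch of $G$, the decoder returns $\Pi(G)$ and $\partial_G\Pi(G)$ with probability at least $1-2n^{-c-2}$.
\end{claim}

\subsection{Sketching a Single Level}

We use the standard sparse recovery primitive.

\begin{fact}\label{fact:sparse}
For all $s,N$ and $\eta\in(0,1)$, there is an $\mathbb F_2$-linear sketch of sets $W\subseteq[N]$, using $O(s\log N+\log(1/\eta))$ bits including its seed, with this guarantee. For each fixed $W$, with probability at least $1-\eta$, the decoder returns $W$ if $|W|\le s$ and reports overflow otherwise.
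\end{fact}

For instance, identify $[N]$ with nonzero elements of a binary field and store the first $2s$ power sums of $W$. By the Vandermonde determinant, at most one set of size at most $s$ has these sums. To test that candidate, also store $\sum_{j\in W}z^j$ for a random $z$ in a binary field of size at least $N/\eta$.

Replace each hyperedge $e$ by a star of \emph{links} $(e,v)$, one for each $v\in e\setminus\{\min e\}$. The ends of this link are $v$ and $\min e$. A link is described by $O(r\log n)$ bits and reveals its hyperedge. Set
\[
s=64K,\qquad D=5Knr,\qquad J=\lceil\log D\rceil,\qquad M=17+\ln D,\qquad T=\lceil8M\ln(Mn^{c+3})\rceil .
\]
For each \emph{round} $\tau\in[T]$, independently choose a pairwise independent hash function $u_\tau$ from links to $\{0,\dots,2^J-1\}$. In that round, a link $\ell$ is \emph{sampled at rate} $p\in\{1,\frac12,\dots,2^{-J}\}$ if $u_\tau(\ell)<p2^J$. For each round, rate, and vertex $v$, we apply Fact~\ref{fact:sparse} to the set of sampled links with an end at $v$. All these copies share one seed, with $\eta=n^{-c-3}/(T(J+1))$.

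Adding the sketches of the vertices in a set $U$ cancels the links inside $U$, and the links of known hyperedges can be subtracted. This lets us run the following decoder.

\medskip
\begin{algorithm}[H]
\caption{RecoverLevel$(R)$}\label{alg:recover}
Let $Y=\emptyset$ and $Q=R$.\\
\For{$\tau=1,\dots,T$}{
For $U\in Q$, let $\Lambda_U$ denote the set of links of $G\setminus Y$ with exactly one end in $U$.\\
Each $U$ finds the largest rate, if any, at which at most $s$ links of $\Lambda_U$ are sampled in round $\tau$. It recovers those links, and we say that it \emph{catches} them.\\
Let $Z$ be the set of hyperedges with a caught link. Set $Y\leftarrow Y\cup Z$ and $Q\leftarrow\Pi(Y,R)$.
}
\Return{$Q$ and $\partial_YQ$.}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:recover}}

Suppose for now that sparse recovery never errs. Consider one round, and condition on the earlier ones. Let $d_U=|\Lambda_U|$, which is at most $D$ by the hypothesis on $R$. Call $U$ \emph{active} if $d_U>0$, and let $\rho$ be the number of active parts. Let each active $U$ spread one unit of mass evenly over $\Lambda_U$, and let $y_e$ be the total mass on the links of $e$. Then $\sum_ey_e=\rho$.

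\begin{claim}\label{clm:catch}
For every $e\in G\setminus Y$, we have $(y_e+8/s)\Pr[e\in Z]\ge y_e/4$.
\end{claim}

\begin{proof}
Assume $y_e>0$. For each link $\ell$ of $e$ joining distinct parts $U,U'$, named so that $d_U\le d_{U'}$, let $p_\ell$ be the largest rate with $p_\ell d_U\le s/2$. It exists because $d_U\le2^J$. If some $p_\ell=1$, then $\ell$ is surely caught and we are done. Otherwise every $p_\ell>s/(4d_U)\ge\frac s8(1/d_U+1/d_{U'})$.

Let $\xi$ count the links $\ell$ above that are sampled at their own rate $p_\ell$. Then $x:=\E[\xi]\ge sy_e/8$, and $\E[\xi^2]\le x+x^2$ by pairwise independence. Given that $\ell$ is sampled at rate $p_\ell$, the expected number of other links of $\Lambda_U$ sampled at that rate is at most $s/2$. With probability at least $1/2$ there are fewer than $s$ of them, and then $U$ catches $\ell$, because the samples are nested. Thus $\E[\xi\cdot\mathbf 1_{e\in Z}]\ge x/2$, and by Cauchy--Schwarz,
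\[
\Pr[e\in Z]\ge\frac{(x/2)^2}{x+x^2}=\frac{x}{4(x+1)}\ge\frac{y_e}{4(y_e+8/s)}.\qedhere
\]
\end{proof}

We measure progress by $\Phi=\sum_{U\text{ active}}(16+\Har(d_U))$, where $\Har(d)=1+\frac12+\dots+\frac1d$. Note that $\Phi\le M\rho$. Primes denote values at the end of the round.

\begin{claim}\label{clm:progress}
$\E[\Phi']\le\Phi-\rho/8\le(1-\frac1{8M})\Phi$.
\end{claim}

\begin{proof}
By Claim~\ref{clm:monotone}(a), $Q'$ is a coarsening of $Q$. Say that the $\rho$ active parts of $Q$ fall into exactly $\rho-\mu$ parts of $Q'$. Only those parts of $Q'$ can be active. Removing $j$ links from $\Lambda_U$ lowers $\Har(d_U)$ by at least $j/d_U$. Merging parts afterwards cannot raise the sum of the harmonic terms, since $\Har$ is increasing and subadditive. Hence
\[
\Phi-\Phi'\ge16\mu+\sum_{e\in Z}y_e .
\]

Next we bound $|Z|$. A hyperedge of $Z$ crosses $Q$ and its star is connected, so it meets only active parts. Merging the $\rho-\mu$ parts above does not make $Q'$ cheaper in $Y'$, so at most $K\rho$ hyperedges of $Z$ cross $Q'$. Any other hyperedge of $Z$ was caught by an active part that has merged with another active part. There are at most $2\mu$ such parts, and each caught at most $s$ links. So $|Z|\le K\rho+2s\mu$, that is, $16\mu\ge8|Z|/s-\rho/8$.

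Combining the two bounds with Claim~\ref{clm:catch},
\[
\E[\Phi-\Phi']\ge\E\Big[\sum_{e\in Z}(y_e+8/s)\Big]-\frac\rho8\ge\frac\rho4-\frac\rho8 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:sketch}]
Initially $\Phi\le Mn$, so after $T$ rounds $\E[\Phi]\le n^{-c-2}$. A nonzero $\Phi$ exceeds $1$, so except with probability $n^{-c-2}$ no part is active at the end, which means that $\partial_GQ\subseteq Y$. Also, $Q=\Pi(Y,R)$ refines $\Pi(G,R)=\Pi(G)$. Claim~\ref{clm:monotone}(b) now gives $\Pi(G)=\Pi(Y,Q)=Q$, so the output is correct.

The error-free run decodes at most $nT(J+1)$ sets, and they do not depend on the seed of Fact~\ref{fact:sparse}. The real run therefore agrees with it except with probability $n^{-c-2}$. Finally, we store $nT(J+1)$ sketches of $\Ot(sr)$ bits each, $T$ hash functions of $\Ot(r)$ bits each, and at most $Tns$ hyperedges in $Y$. This is $\Ot(nr/\eps^2)$ bits in all.
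\end{proof}

\subsection{Bounded-deletion Sparsification}

Let $h=\lceil\log\min(k,n^r)+c\log n\rceil$, so that $h\le L$ and $h=O(\log(nk))$. A deletion must see the same first $h$ coins as the matching insertion. For $i\le h$, we therefore take the $i$th coin of $e$ to be $g_i(e)$, where $g_1,\dots,g_h$ are independently chosen $2bn$-wise independent hash functions. Realized by random polynomials over a binary field, they take $O(bnr\log n)$ bits each. The remaining coins are tossed on insertion. The proof of Claim~\ref{clm:accuracy} is unaffected, since it uses Fact~\ref{fact:tail} on one level at a time and only with $\lambda\le bn$.

\medskip
\begin{algorithm}[H]
\caption{BoundedDeletionSparsify}\label{alg:deletion}
\For{each insertion or deletion of a hyperedge $e$}{
For each $0\le i<h$ such that the first $i$ coins of $e$ are heads, update the sketch of $H_i$ from Claim~\ref{clm:sketch}.\\
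If the first $h$ coins of $e$ are heads: abort on a deletion, and pass an insertion to Algorithm~\ref{alg:insertion}, run on levels $h,\dots,L$ only.
}
Read $P_i$ and $X_i$ for all $i\ge h$ from the state of Algorithm~\ref{alg:insertion}.\\
\For{$i=h-1,\dots,0$}{
Obtain $P_i$ and $X_i$ by running RecoverLevel$(P_{i+1})$ on the sketch of $H_i$.
}
\Return{$\bigcup_iX_i$, giving $f$ weight $2^i$ for the least $i$ such that $f$ crosses $P_i$.}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:deletion}]
At most $\min(k,n^r)$ distinct hyperedges are ever deleted, so the algorithm aborts with probability at most $\min(k,n^r)2^{-h}\le n^{-c}$. Fix coins for which it does not abort and \eqref{eq:step} holds for the final hypergraph $H$. Then Algorithm~\ref{alg:insertion} receives exactly the hyperedges of $H_h$, and by Claim~\ref{clm:invariant} it supplies the correct $P_i$ and $X_i$ for $i\ge h$.

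For $i<h$, we check the hypotheses of Claim~\ref{clm:sketch} with $G=H_i$ and $R=P_{i+1}$. Both are determined by the coins, which are independent of the sketches' seeds, and $P_{i+1}$ refines $P_i$. Let $S$ be a union of parts of $P_{i+1}$. Then $a_{i+1}=0$, and $f_{i+1}\le Kn$ by Claim~\ref{clm:size}, so \eqref{eq:step} gives $a_i\le4Kn$. Hence $|\cut_{H_i}(S)|\le a_i+|X_i|\le5Kn$, as required.

So all $h$ levels are decoded correctly except with probability $2hn^{-c-2}=O(n^{-c})$. The output is then $\hat H$, which is a $(1\pm\eps)$ cut-sparsifier because \eqref{eq:step} holds. In addition to the space of Algorithm~\ref{alg:insertion}, we use $h$ sketches and $h$ hash functions, for a total of $\Ot(nr\log(2k)/\eps^2)$ bits.
\end{proof}

\end{document}
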